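# Gauge Algebras of the Heterotic String on Tori: Classification in Five and Fewer Dimensions

Claude

*Autonomous unpublished manuscript*

This paper determines which gauge algebras occur when the heterotic string is compactified on $T^d$, for every $d\ge5$. The answer is a list of forbidden Dynkin diagrams. No computer calculation is used.

**Contents.** General Introduction. 1. Narain Lattices and Local Conditions. 2. The Odd Primes. 3. The Prime Two. 4. Classification of the Gauge Algebras. Bibliography.

## General Introduction

At special points of the Narain moduli space [2], the vector multiplets of the heterotic string on $T^d$ have gauge algebra $\mathfrak g_R\oplus\mathfrak u(1)^{d+16-r}$, where $R$ is an ADE root system of rank $r$. We then say that $R$ *occurs* on $T^d$. Belhaj's lectures [1] explain how duality identifies this symmetry with the ADE singularities of type IIA on K3, but they do not determine which $R$ occur. The following is known.

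- Every $R$ with $r\le d+8$ occurs [3, 4].
- Complete lists exist for $d=1$ [5], $d=2$ [4, 6] and $d=3$ [7, 8].
- For $d=4$, one gets the subdiagrams of rank at most 20 of the Niemeier root systems [9].

For $d\ge5$ there are criteria that can be tested on a given $R$, and there are examples, notably for $d=6$ [10] and $d=8$ [4]. We know of no published classification. In four dimensions the question complements the swampland bound $r\le22$ of [11].

In the table, $S$ is any ADE system of odd determinant and $S'$ is any ADE system of determinant prime to 3. They may be empty, and $D_3=A_3$.

| Total rank | Forbidden diagram | Condition |
|---|---|---|
| $2d+9$ | $11A_1+S$, $\ 13A_1+S$ | none |
| $2d+10$ | $8A_1+S$, $\ 16A_1+S$ | $\det S\equiv\pm3 \pmod 8$ |
| $2d+10$ | $3D_4+S$ | $\det S\equiv\pm1\pmod 8$ |
| $2d+11$ | $(7-2i)A_1+iD_4+S$ with $0\le i\le3$; $\ 17A_1+S$ | none |
| $2d+11$ | $2D_4+D_n+S$ with $n\ge3$ odd | $n\det S\equiv\pm3\pmod 8$ |
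| $2d+11$ | $5A_2+S'$ | $\det S'\equiv(-1)^{d+1}\pmod 3$ |
| $2d+11$ | $7A_2+S'$ | $\det S'\equiv(-1)^{d}\pmod 3$ |

**Theorem.** *Let $d\ge1$ and $r\le\min(d+16,\,2d+11)$. An ADE system of rank $r$ occurs on $T^d$ if and only if no diagram of the table is obtained from it by deleting zero or more nodes.*

For $d\ge5$ this covers every possible rank, so it completes the classification of gauge algebras on tori. In particular:

- Every $R$ with $r\le\min(2d+8,d+16)$ occurs. This improves the bound $d+8$ and is sharp for each $d$.
- All ADE systems of rank at most $d+16$ occur if and only if $d\ge8$.
- On $T^7$, exactly 27 systems of rank at most 23 are missing.
- On $T^6$, exactly 148 systems of rank at most 22 are missing.

The theorem concerns Lie algebras. It does not classify the global forms of the groups.

The lattice formulation is standard [4, 7] and rests on Nikulin's embedding theorem [3]. Describing the answer by forbidden subdiagrams is Shimada's idea for $d=3$ [7]. The use of binary and ternary codes comes from the study of nodes and cusps on surfaces [12]. What we add is a determination of the obstructions that is uniform in $d$.

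Chapter 1 splits the problem into one condition for each prime. Chapter 2 treats the odd primes and Chapter 3 the prime two. Chapter 4 proves the theorem and gives examples.

## Chapter 1. Narain Lattices and Local Conditions

We first attach to $R$ integers $\delta_p(R)$, independent of $d$, which decide whether it occurs.

### 1.1 Enhanced symmetry

Let $\Gamma_d$ be the even unimodular lattice of signature $(d+16,d)$. A vacuum is a negative definite $d$-plane $\Pi\subset\Gamma_d\otimes\mathbf R$. Its roots are the vectors of norm 2 in $\Gamma_d\cap\Pi^\perp$.

We write $R$ also for the root lattice. An even lattice $M\supset R$ of finite index is *admissible* if it has no further roots. Then $R$ occurs exactly when some admissible $M$ embeds primitively in $\Gamma_d$. In one direction take the primitive closure of $R$. In the other take $\Pi$ generic in $M^\perp\otimes\mathbf R$.

### 1.2 Reduction modulo $p$

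Give $M/pM$ the quadratic form $x^2/2$ and write it as $V_0\perp\mathrm{rad}$, where rad is the radical of the bilinear form. The dimension $\ell_p(M)$ of rad is the minimal number of generators of the $p$-part of $M^*/M$. We have $\ell_2(M)\equiv r \pmod 2$.

We say that $M$ has *odd type* if some class of order 2 in $M^*/M$ has non-integral norm. Equivalently, the quadratic form is nonzero on rad for $p=2$.

Let $\delta_p(M)$ be the least $t$ such that $M/pM$ embeds in a hyperbolic quadratic space of dimension $r+t$. By Witt's theorem, an integer $t\equiv r\pmod 2$ has this property exactly in these cases:

- $t>\ell_p(M)$;
- $t=\ell_p(M)$ and $V_0$ is hyperbolic;
- $t=\ell_p(M)$, $p=2$ and $M$ has odd type.

The space $V_0$ is the reduction of a unimodular Jordan component $M_0$ of $M\otimes\mathbf Z_p$. If $M_0$ has rank $2n$, then $V_0$ is hyperbolic exactly when $(-1)^n\det M_0$ is a square ($p$ odd), or $\det M_0\equiv\pm1\pmod 8$ ($p=2$).

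These are the local conditions of Nikulin's Theorem 1.12.2 [3], which therefore reads: *$M$ embeds primitively in $\Gamma_d$ if and only if $r\le d+16$ and $r+\delta_p(M)\le2d+16$ for all $p$.*

### 1.3 Gluing

Even overlattices correspond to isotropic subgroups $H=M/R$ of $R^*/R$. We need two facts.

**Roots.** *$M$ is admissible if no class of prime order in $H$ contains a root.*

Indeed, if $M$ has further roots, take a minimal root lattice $R_1$ with $R\subsetneq R_1\subset M$. Then $R$ is a maximal closed subsystem of full rank in $R_1$, so its index is prime by Borel and de Siebenthal [13].

**Length.** *If a $p$-group $H$ with $\kappa$ minimal generators is perfectly paired with a subgroup $H'\subset R^*/R$, then*
$$\ell_p(M)=\ell_p(R)-2\kappa. \tag{1.3.1}$$
Indeed, $H\oplus H'$ is nondegenerate, and its orthogonal complement is isomorphic to $H^\perp/H=M^*/M$.

From now on, for a root system $R$, let $\delta_p(R)$ be the minimum of $\delta_p(M)$ over admissible $M$. The number $\delta_p(M)$ depends only on the $p$-part of $H$, and by the first fact these parts can be chosen independently. Hence, for $r\le d+16$,
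$$R\text{ occurs on }T^d\iff r+\delta_p(R)\le2d+16\ \text{ for all }p. \tag{1.3.2}$$

The primitive closure $M'$ of a subdiagram in an admissible $M$ is admissible, and $M'/pM'\subset M/pM$. So **deleting a node cannot increase $r+\delta_p$**.

## Chapter 2. The Odd Primes

The odd primes show the method in a simple form. We prove that
$$\delta_p(R)\le\max(7,\,r-16)\qquad(p\text{ odd}), \tag{2.0.1}$$
and we find all cases of $\delta_p=7$ with $r\le22$. Recall that $\delta_p(M)\le\ell_p(M)+2$.

### 2.1 Primes $p\ge5$

Here $\ell_p(R)\le r/4$, which gives (2.0.1). For $r\le22$, the only case with $\ell_p\ge5$ has $p=5$ and five components $A_4$. The class $(1,1,2,2,0)$ and its nonzero multiples have minimal norm 4, so gluing lowers $\ell_5$ to 3. Thus $\delta_p\le6$ for $r\le22$.

### 2.2 The prime 3

Give $A_{3k-1}$ the size $k$ and $E_6$ the size 2. A class of order 3 has minimal norm $2/3$ times its weight, where the weight is the total size of the components it involves. We therefore need ternary codes with nonzero weights in $\{6,9,\dots\}$. Formula (1.3.1) applies if no nonzero word involves only components of size divisible by 3.

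Let $r\le22$ and $\ell=\ell_3(R)\ge5$.

- **$\ell=5,6$.** Take the word involving all components, and omit at most two $A_2$ to make its weight divisible by 3. The only case with fewer than two $A_2$ is $A_2+4A_5$, of weight 9. The word involves at least three components, which cannot all have rank at least 8. This succeeds except for $5A_2$.
- **$\ell=7$.** Apart from $7A_2$, we have either $6A_2+A_8$, or copies of $A_2$ with one or two components of size 2. Assign components to the four points of the projective line over $\mathbf F_3$, with total sizes $(3,3,3,0)$ or $(2,2,2,2)$ respectively. Evaluating linear forms gives a suitable two-dimensional code.
- **$\ell\ge8$.** The total size is at most 11. Represent a component of size $k$ by $k$ equal coordinates in $\mathbf F_3^{12}$. The resulting space meets the ternary Golay code in dimension at least $\ell-6$. The only possible component of size divisible by 3 is a single $A_8$, so (1.3.1) applies.

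Thus $\ell_3(M)\le4$ can be reached unless $R=cA_2+S'$ with $c=5$ or $7$.

For $c=5$ there is no nonzero code. For $c=7$ the dimension is at most one, and a word of weight 6 gives $\ell_3(M)=5$ while adding a hyperbolic plane to $V_0$. Over $\mathbf Z_3$ we have $A_2\simeq\langle2\rangle\oplus\langle6\rangle$. So for these two families $\delta_3\le7$, and
$$\delta_3=7\iff r\text{ is odd and }\det S'\equiv(-1)^{(r-c)/2}\pmod3. \tag{2.2.1}$$

For $r>22$, set components aside until the rank is at most 22. This gives $\ell_3(M)\le5+\lceil(r-22)/2\rceil$. Together with $\delta_3\equiv r \pmod 2$, it proves (2.0.1).

## Chapter 3. The Prime Two

Write $R=X+S$, where $X$ collects the components of even determinant, called *blocks*. We write sums of blocks as products, and abbreviate $A_1$ to $A$ and $\ell_2$ to $\ell$. We first establish the obstructions, then construct enough glue to show that there are no others. Standard facts on lattices and codes are taken from [14, 15].

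### 3.1 Blocks and words

The 2-torsion of $X^*/X$ is a binary code $W$, the direct sum of the following pieces.

| Block | Root system | Length | Nonzero words |
|---|---|---|---|
| single $[k]$ | $A_{2k-1}$; also $D_{2n+1}$ for $k=2$ and $E_7$ for $k=3$ | $k$ | $1^k$ |
| double | $D_{2m}$, $m\ge2$ | $m+1$ | $v=(1,1,0^{m-1})$, $s=(1,0,1^{m-1})$, $s+v$ |

The class of a word $x$ has minimal norm $|x|/2$. Two classes pair to $|x\cap y|/2$ modulo 1. The last $m-1$ coordinates of a double form its *long part*.

A single is *odd* if $k$ is odd, and *null* otherwise. The null blocks span the radical $W_0$ of $W$. Let $a,o,b,u$ be the numbers of blocks $A$, odd singles, null blocks and doubles. Let $N$ be the length of $W$, and put $e=N-\ell$. Then
$$\ell=o+b+2u,\qquad \operatorname{rank}X\ge\ell+2e.$$

Let $\chi$ be the sum of the words of the odd singles and of the words $v$ of the blocks $D_{4j+2}$. Then $|x|\equiv|x\cap\chi| \pmod 2$ on $W$.

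A subcode $C\subset W$ with nonzero weights in $\{8,12,\dots\}$ defines an admissible $M$. We call $C$ *good* if it also satisfies the following two conditions.

- **(G1)** $C\cap W_0=0$. Then $\ell(M)=\ell-2\dim C$ by (1.3.1).
- **(G2)** $\chi\notin C+W_0$. Then some word of odd weight is orthogonal to $C$, so $M$ has odd type.

To an admissible $M\supset X$ assign $\ell(M)$ if it has odd type, and $\ell(M)+2$ otherwise. Let $\lambda(X)$ be the minimum of these numbers. Then $\lambda\equiv\ell\pmod2$, and
$$\delta_2(X+S)\le\lambda(X),\qquad \lambda(XY)\le\lambda(X)+\ell(Y). \tag{3.1.1}$$

### 3.2 The obstructions

A binary code of minimum weight 8 and dimension $1,\dots,6$ has length at least
$$8,\ 12,\ 14,\ 15,\ 16,\ 18. \tag{3.2.1}$$
The first five values are the Griesmer bound. A $[17,6,8]$ code would have a $[9,5,4]$ residual code, whose puncturing violates the Hamming bound.

It follows that $\delta_2\ge9$ for $X=A^{11},A^{13}$, and that $\delta_2\ge7$ for $X=A^{17}$.

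For $X=A^{7-2i}D_4^i$, $D_4^2[2]$ and $D_4^3$, no word has weight 8 or more, so no gluing at 2 is possible. The first family has $\delta_2\ge7$. For the other two, $M_0$ is $2A_2+A_{n-1}+S$ (where $[2]=D_n$) and $3A_2+S$. The congruences of the table say that these are not hyperbolic, which gives $\delta_2=7$ and $8$ respectively.

For $X=A^8$ or $A^{16}$, reaching $\ell(M)\le6$ requires dimension 1 or 5. The code then contains the all-ones word. For length 16 this is seen as follows. Every shortened code is a $[15,4,8]$ code, so by averaging all its nonzero weights equal 8. But the weights of $C$ add up to $256>31\cdot8$.

Hence $M\otimes\mathbf Z_2=M_0\oplus K(2)$, with $K$ even unimodular of rank 6. Since $C$ lies in a doubly even self-dual code, $K/2K$ is hyperbolic. From $\det M=2^6$ we get $\det M_0\equiv\pm1\pmod8$. Therefore $\delta_2(X+S)=8$ when $\det S\equiv\pm3 \pmod 8$.

### 3.3 Constructing codes

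**Single words.** A *unit* is a nonzero word of even weight. Units used together lie in disjoint sets of blocks. Non-null blocks with $\ell=n$ supply $\lfloor n/2\rfloor$ units, one for each double or pair of odd singles. The letter $w$ denotes a unit of weight 2, namely $AA$, $[2]$ or some $v$.

Each of the following rules gives a word with weight in $\{8,12,\dots\}$.

- **(R1)** Take three units, not all of weight 2. If the half-weights have even sum, add all three. Otherwise add the two with even half-weight, or the two heaviest if all half-weights are odd. The result is outside $W_0$ if at most one unit is in $W_0$.
- **(R2)** Take a non-null unit $x$ and null words $y_1,y_2,y_3$ with $|y_1|=2$. One of $x,\ x+y_1$ has weight divisible by 4, and so does one of $y_2,\ y_3,\ y_2+y_3$. Add these two. When $\operatorname{rank}X\le21$ and $x$ exists, any three null blocks include a $[2]$.

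**Templates.** A *template* is a multiset of points of the projective space of $\mathbf F_2^\kappa$ such that the complement of each hyperplane has size in $\{8,12,\dots\}$. We fill it as follows.

- A single $[k]$, or a word of weight $k$, takes $k$ places at one point.
- A double may instead be *laid on a line*, taking $m-1$, $1$ and $1$ places at its three points.
- All remaining places are filled by blocks $A$. Blocks may be left unused.

Evaluating linear forms gives a subcode of $W$ of dimension $\kappa$.

Condition (G1) holds if the points of non-null blocks span, or if the null blocks used have total length at most 6. By the definition of $\chi$, each of the following implies (G2):

- (a) $o$ is odd;
- (b) an odd single is unused;
- (c) odd singles occupy all three points of a line;
- (d) a block $D_{4j}$ shares a point with an odd single, or the points of the blocks $D_{4j}$ span and $\chi\ne0$;
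- (e) a block $D_{4j+2}$ is unused, or is used only through $s$.

For $\kappa=2$ we use $(4,4,4)$, $(6,6,2)$ and $(8,4,4)$. The symbol $(\cdot|\cdot|\cdot)$ lists what is placed at the three points besides the doubles laid on the line. Long parts go at the first point.

For $\kappa=3$, fix a line $L=\{\alpha,\beta,\gamma\}$ and call the other points $P_1,\dots,P_4$. Let $L_{ij}$ join $P_i$ to $P_j$, labelled so that $\alpha\in L_{12}$ and $\beta\in L_{13}$. With the points in this order, we use
$$F_{14}=(2,2,2;2,2,2,2),\qquad F_{15}=(1,1,1;3,3,3,3),$$
$$F_{16}=(4,4,0;2,2,2,2),\qquad F_{17}=(3,3,3;5,1,1,1).$$

For $\kappa=4$, start from $U_{15}$, which contains each point once, and partition the points into five lines. To *switch* a line, subtract 1 on it and add 1 on the other four points of a plane containing it. This changes every weight by 0 or $+4$.

One switch gives $U_{16}$, whose other four lines have multiplicities $(2,1,1)$. Two switches give $U_{17}$. The two planes meet in a line, so the other three lines of $U_{17}$ have multiplicities $(3,1,1)$, $(2,2,1)$, $(2,2,1)$.

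### 3.4 Existence of glue: odd $\ell$

**Proposition 1.** *If $\operatorname{rank}X\le22$, then $\lambda(X)\le6$ unless $X$ is in the following list, where $k\ge1$.*

| $\ell$ | Listed systems |
|---|---|
| 5 | $D_4^2[2]$ |
| 7 | $A^7,\ A^5D_4,\ A^3D_4^2,\ D_4^3[k],\ A^6[2]$ |
| 9 | $A^8[k],\ A^7D_4,\ A^7D_6,\ A^7[2]^2,\ A^6[2]D_4,\ A^5D_4^2$ |
| 11 | $A^{10}[k],\ A^9[2][k],\ A^8D_4[k],\ A^9D_{2m},\ A^7D_4^2$ |
| 13 | $A^{10}D_4[k]$, and all $X$ with $a\ge11$ |
| 15 | all $X$ with $a\ge13$ |
| 17 | $A^{16}[k]$ |
| even, I | $A^{10},\ A^9[2],\ A^8D_4,\ A^{10}D_4,\ A^{11}[k],\ A^{13}[k]$ |
| even, II | $D_4^3,\ A^8,\ A^{16}$ |

The proof takes Sections 3.4–3.6. It suffices to find a good code of dimension $\lceil(\ell-6)/2\rceil$, or any admissible $M$ with $\ell(M)\le4$. There is nothing to prove if $\ell\le4$, or if $\ell\le6$ and $\chi\ne0$. In this section $X$ is unlisted and $\ell$ is odd, so $\operatorname{rank}X\le21$.

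#### Five or more null blocks

Here $X=[2]^5Y$ with $\operatorname{rank}Y\le6$, or $X=[2]^4[4]Y$ with $Y$ empty or $A^2$. The $i$-th block $[2]=D_{n_i}$ has a class $\sigma_i$ of order 4 and norm $n_i/4$. Its word is $y_i=2\sigma_i$.

In the first case we can number the blocks so that $n_1+\dots+n_4\equiv0\pmod4$, and we put $h=\sigma_1+\dots+\sigma_4$. In the second we arrange $n_1\equiv n_2\pmod4$, and we let $h$ be $\sigma_1+\sigma_2$ plus a class of order 4 and norm $3/2$ in $A_7$.

The norm of $h$ is an integer. If it is odd, add the word of an unused $[2]$. Since $2h$ has weight 8, this glue is admissible. Pairing with $\sigma_1$ shows that it lowers $\ell$ by 2. Only the following $Y$ remain, all in the first case.

- $Y=D_4,\ A^4,\ A^3[2],\ A^2D_4$. Also adjoin $g=y_1+y_2+y_5+w$, with $w$ a non-null unit of $Y$. The words $2h$, $g$ and $g+2h$ have weight 8. By (1.3.1), $\ell$ falls by 4. An $A$ is unused unless $Y=D_4$, where $\ell(M)=3$.
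- $Y=A_3^2$ or $A^6$. Then $X$ is a subdiagram of corank 3 in the Niemeier system $A_3^8$, and its primitive closure has $\ell\le3$.

From now on $b\le4$.

#### The cases $\ell=5$ and $\ell=7$

For $\ell=5$ and $\chi=0$, use (R2) if $b=3$. If $b=1$, use (R1) with the two words $s$ and the null word.

For $\ell=7$ and $\chi=0$, we reach $\ell(M)=3$ by laying two doubles on the line:

- for $D_4^2[2]^3$, lay $D_4^2$ and use $(w|w|w)$;
- for $D_4^2[2]^2[4]$, lay $D_4^2$ and use $([2][2]\,|\,[4]\,|\,-)$;
- for $D_4^2D_8[2]$ and $D_4D_8[2]^3$, lay $D_4D_8$ and use $(-|w|w)$.

For $\ell=7$ and $\chi\ne0$ we need one good word. Let $x_i$ denote non-null units and $y,y_i$ null words.

♠ *$b$ even.* Condition (a) holds. For $b=4$ use (R2). For $b=2$ use (R1) on $x_1+y_1,\ x_2,\ y_2$. For $b=0$ use (R1) on three units. A unit of weight greater than 2 is provided by the word $s$ of a double other than $D_4$, completed if necessary by an odd single, or by two odd singles other than $AA$. One of these exists because $X$ is unlisted.

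♠ *$b$ odd.* Leave unused a block $D_{4j+2}$, or else the two lightest odd singles. Then (R2) settles $b=3$, and (R1) settles $b=1$ when $|y|>2$ or $u=0$.

Now let $b=1$, $|y|=2$ and $u\ge1$. If there is a block $D_{4j}$, take its $v$ plus the other two non-null units, add $y$ if the weight requires it, and apply (d). Otherwise let $x_1$ be the $s$ of a double plus an odd word from another block. Apply (R1) to $x_1,x_2,y$, and then (e).

#### The case $\ell=9$

Here $3\le e\le6$. If $\chi=0$, then $X$ is $D_4^4[2]$ or $D_4^3[2]^3$, and $F_{14}$ gives $\ell(M)=3$. In the first case, lay the doubles on the four lines missing $P_4$ and put $[2]$ there. In the second, lay $D_4^2$ on $L$ and put $v,[2],[2],[2]$ at the $P_i$.

Now let $\chi\ne0$. We need a good code with $\kappa=2$.

♠ *$X$ contains $[k]$ with $k\ge5$, or $D_{2m}$ with $m\ge5$.* Let $Y$ consist of the other blocks different from $A$. Then $e(Y)\le7-k$ or $e(Y)\le7-m$ respectively.

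| Block | Template | Filling | (G2) |
|---|---|---|---|
| $D_{10}$ | $(4,4,4)$ | on the line, with $(-\vert Aw\vert Aw)$, taking the $w$ from $Y$ when possible | (a) or (b) |
| $D_{12}$, $D_{14}$ | $(6,6,2)$ | on the line, with $(-\vert Aww\vert A)$ | (d), (a) |
| $[6]$ | $(6,6,2)$ | $([6]\vert w\vert-)$, with $w$ from $Y$ | (a) or (d) |
| $[5]$ | $(6,6,2)$ | $[5]$ at the first point; one double of $Y$, if any, on the line; the rest of $Y$ at the second point, a second $D_4$ entering through $v$ | (a), (c) or (d) |

The block $[7]$ appears only in the listed system $A^8[7]$.

In the remaining cases the template is $(4,4,4)$ unless stated otherwise. A block $[k]$ contributes $k-1$ to $e-u$, and a block $D_{2m}$ contributes $m-2$.

♠ *$e-u\le2$.* The blocks other than $A$ and $D_4$ form one of
$$\emptyset,\quad[2],\quad[2]^2,\quad[3],\quad D_6,\quad[2]D_6,\quad D_6^2,\quad D_8.$$
If $u=1$, lay the double on the line and put the singles other than $A$ at the second and third points. Then (c) holds. If $u\ge2$, some row below applies, and (d) or (a) holds.

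| Case | On the line | Filling |
|---|---|---|
| $X\supset D_4^4$, or $X=A^3D_4^3$ | all $D_4$ | blocks $A$ |
| $X\supset D_4^2[2]$ | $D_4^2$ | $(w\vert w\vert w)$ |
| $X\supset AD_4D_6$ | $D_4D_6$ | $(A\vert w\vert w)$ |
| $X\supset D_4D_8$ or $D_6^2$ | these two | $(-\vert w\vert w)$ |
| $X\supset[3]$, $u\le3$ | one $D_4$ | $([3]\vert Aw\vert Aw)$ |

♠ *$e-u\ge3$, with null blocks of total length at least 8.* Then $X$ contains $[2]^4$, $[2]^2[4]$ or $[4]^2$. With non-null units $w$, use respectively
$$([2][2]\,|\,[2]w\,|\,[2]w),\qquad([4]\,|\,[2]w\,|\,[2]w),\qquad([4]w\,|\,[4]w\,|\,w).$$
The last of these fills $(6,6,2)$. In each case (a) or (b) holds.

♠ *$e-u\ge3$ otherwise.* Condition (G1) is automatic. Use each double through $s$, like a single of size $m$. The sizes $k_i>1$ lie in $\{2,3,4\}$ and satisfy $\sum(k_i-1)\le6$, so they fit in $(4,4,4)$. The available length is $9+e-u\ge12$.

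If $e-u\ge4$, then (b) holds, and if there is a $D_6$, then (e) holds. In the cases left, the blocks other than $A$ and $D_4$ form $[2]^3$, $[2][3]$, $[2]D_8$ or $[4]$.

If there is a $D_4$, fill one point with its word $s$ and $AA$, which gives (d). This fails only for $A[2][3]D_4^3$, where $([3]A\,|\,ss\,|\,s[2])$ gives (d).

If there is no $D_4$, put the singles at different points. For $A^6[2]D_8$, lay $D_8$ on the line and put $[2]$ at the second point. Then (c) holds, since $A^8[4]$ is listed.

#### The case $\ell=11$

Let $\mu$ be the maximum of 2, the lengths of the singles and the lengths of the long parts. The listed systems are those with $e\le\mu$. So $\mu<e\le5$ and $N\ge12+\mu$. We use $F_{12+\mu}$.

♠ *$\mu=2$.* Lay up to three doubles on $L_{12},L_{13},L_{23}$, with their long parts on $L$. Put the blocks $[2]$ at points not met by the lines used.

Suppose everything fits and $b\le3$. Then (G1) holds, and (b) holds if $e\ge4$. If $e=3$, at most three points carry no $A$. They can be chosen not to form a line, which gives (c). The other cases are as follows.

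| Blocks other than $A$ | Filling | (G2) |
|---|---|---|
| $[2]^4$ | $AA$ at three non-collinear points, $[2]$ elsewhere | (b) |
| $D_4[2]^4,\ D_4^2[2]^3,\ D_4^3[2]^2$ | one $D_4$ on $L$; a $w$ at each $P_i$, at least one non-null | (c) |
| $D_4^4,\ D_4^4[2],\ D_4^5$ | $D_4$ on the four lines missing $P_4$; respectively $AA,\ [2],\ v$ at $P_4$ | (b) |
| $D_4^3D_6$ | $D_4^2D_6$ on $L_{12},L_{13},L_{23}$; $v$ at $P_4$ | (b) |

♠ *$\mu=3$.* Lay the doubles, largest first, on $L_{12},L_{13},L_{14}$, with long parts at $P_2,P_3,P_4$. Put the singles other than $A$, largest first, at $P_4,P_3,P_2,P_1$. Since $e\le5$, this fits except for $[3]D_4^3$, where we use $L_{23}$ instead of $L_{14}$.

We have $b\le3$, so (G1) holds. If $e=5$, then (b) holds. If $e=4$, then (a) holds except for $[2][3]D_4$ and $[2]D_8$, where (d) holds at $P_1$.

♠ *$\mu=4$.* The blocks other than $A$ are $[4]Y$ with $e(Y)=2$, or $D_{10}Y$ with $e(Y)=1$. Put $[4]$ at $\alpha$, or lay $D_{10}$ on $L_{12}$ with its long part at $\alpha$. Lay the doubles of $Y$ on $L_{24}$. Put the first single of $Y$ at $\beta$ and the second at $P_4$. Blocks $A$ cover $L_{13}$, and the non-null blocks span.

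#### The case $\ell=13$

Here $e\le4$. If $e\le2$, then $X=A^9D_4^2$, and we use two disjoint lines of $U_{15}$.

If $e\ge3$ and all blocks are $A$, $[2]$, $D_4$ or $D_6$, put each block other than $A$ on its own $(2,1,1)$ line of $U_{16}$. Then (b) holds for $e=4$, and (c) holds for $e=3$.

Otherwise $e=4$, and the blocks other than $A$ form one of
$$[3][2]^2,\quad[3][2]D_4,\quad[3]D_4^2,\quad[3]D_6,\quad D_8[2],\quad D_8D_4.$$
Put the first block on the $(3,1,1)$ line of $U_{17}$, and each other block on its own $(2,2,1)$ line. Then (c) holds.

Condition (G1) needs checking only for $A^9[2]^4$. There blocks $A$ occupy the eight points off a plane, and these span.

### 3.5 Existence of glue: even $\ell$

Assume the odd case, whose proof for $\ell\ge15$ is in Section 3.6. By (3.1.1), we are done if removing some single leaves an unlisted system. We treat the unlisted $X$ for which this fails.

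♠ *$X$ contains $A$.* Then $X$ is $A$ times a listed system. The case $\ell=6$ is trivial.

For $\ell=8$, add four units $w$ in $A^6D_4$, $A^4D_4^2$ and $A^7[2]$. In $A[k]D_4^3$, add two or three words $v$ to whichever of $[k]$ and $A[k]$ is a unit. Then (b) or (d) holds.

For $\ell=10$, use $(6,6,2)$ for $A^9[5]$ and $A^9[6]$, and $(8,4,4)$ for $A^9[7]$. Use $(4,4,4)$, with the doubles on the line, for
$$A^9[3],\quad A^9[4],\quad A^8D_6,\quad A^8[2]^2,\quad A^7[2]D_4,\quad A^6D_4^2.$$
With the singles other than $A$ at different points, (a) or (c) holds.

For $\ell=12$ the cases are $A^8D_4^2$, $A^{10}D_{2m}$ with $3\le m\le6$, and $A^{10}[2][k]$ and $A^9D_4[k]$ with $2\le k\le5$. All have $N=12+\mu$. For $\mu\le4$, fill $F_{12+\mu}$ as for $\ell=11$. For $\mu=5$, put the part of length 5 at $P_1$ in $F_{17}$, and the other block, if any, within $L$. In all cases (G1) and (c) hold.

Section 3.6 treats the remaining cases:

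- $\ell=14$, with $a=12$ or $X=A^{11}D_4[k]$, $2\le k\le4$;
- $\ell=16$, with $a=14$ or $15$;
- $\ell=18$, with $a\ge17$.

♠ *$X$ has singles but no $A$.* There are five cases.

- For $D_4^2[2]^2$ and $D_4^3[2][3]$, add four units $w$.
- For $D_4^3[3]^2$, use the word $[3][3]v$.
- For $D_4^3[2]^2$ and $D_4^3[2][4]$, lay $D_4^2$ on the line and use $(w|w|w)$ and $(v[2]\,|\,[4]\,|\,-)$ respectively.

♠ *$X$ has only doubles.* For $u=3$ and $\chi=0$, use (R1). For $u=4$ and $\chi\ne0$ there is a $D_4$, and the sum of the four words $v$ is good.

For $D_4^4$ and $D_4^4D_6$, lay $D_4^4$ on the line. For $D_4^3D_8$, lay $D_4D_8$ and use $(-|v|v)$. Finally, $D_4^5$ has corank 4 in the Niemeier system $D_4^6$, so $\ell(M)\le4$.

### 3.6 The Golay code

For the cases with $\ell\ge14$, place the $N$ coordinates of $W$ among 24 positions, leaving the others empty. Let $G$ be the binary Golay code and put $C=W\cap G$. Since $G$ is self-dual,
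$$\dim C=\ell-12+\dim(W^\perp\cap G). \tag{3.6.1}$$

In every case below the null blocks have total length at most 6, so (G1) holds. For (G2) we must show that the complement $x'$ of $\chi+y$ is not in $G$, for any $y\in W_0$. This word contains every empty position and no position of an $A$.

♠ *$\ell\ge18$.* In the cases needed, $a\ge17$. Any placement works, because $0<|x'|\le7$.

♠ *$\ell=16,17$.* Here $13\le a\le15$. Each block other than $A$ supports a word of $W^\perp$ that omits at most one coordinate. An omission occurs only for $[3]$ and $D_6$. Add these words, complete the sum with empty positions to weight 8, and place it on an octad $O$. Then (3.6.1) gives the required dimension.

At most 11 positions carry no $A$, so by (3.2.1) $O$ is the only nonzero Golay word supported on them. Since $O$ misses an empty position or meets $\chi$, it differs from $x'$.

♠ *$\ell=14,15$.* Choose disjoint four-element sets $\Theta_1,\Theta_2,\Theta_3$ whose pairwise unions are octads. These octads lie in $W^\perp$ if every word of $W$ meets the three sets with the same parity.

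Keep the blocks $A$ outside the $\Theta_i$. The other blocks can be distributed among them as follows, up to permutation. The two coordinates of $v$ go in the set written first.

| $[2]$ | $[3]$ | $[4]$ | $D_4$ | $D_6$ | $D_8$ | $D_{10}$ |
|---|---|---|---|---|---|---|
| 2,0,0 | 1,1,1 | 2,2,0 | 3,0,0 | 2,1,1 | 3,2,0 | 2,3,1 |

The cases with several such blocks fit with the following totals. For $\ell=15$ these are all the cases with $a\le12$ and $e\le3$.

| Blocks | Total | Blocks | Total |
|---|---|---|---|
| $[2]^2$ | 2,2,0 | $[2]D_6$ | 2,3,1 |
| $[2][3]$ | 3,1,1 | $D_4^2$ | 3,3,0 |
| $[2][4],\ [3]^2,\ [2]^3$ | 2,2,2 | $[2]D_4^2$ | 3,3,2 |
| $[2]D_4$ | 3,2,0 | $D_4^3$ | 3,3,3 |
| $[3]D_4$ | 4,1,1 | $D_4D_6$ | 2,4,1 |
| $[4]D_4,\ [2]^2D_4$ | 3,2,2 | | |

Since $a\le12$, empty positions complete the $\Theta_i$, and (3.6.1) gives the required dimension.

If $a=12$ and all totals are at most 3, then $x'$ lies in the union of the $\Theta_i$ and meets all three. By (3.2.1) it is not in $G$. Among the other cases, only two have $o$ even.

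- For $A^{11}[3]D_4$ we have $W_0=0$ and $|\chi|=14$, so $\chi\notin G$.
- For $A^{10}[2]D_4^2$ we have $|\chi|=10$, and the complement of $\chi+[2]$ is at distance 4 from the octad $\Theta_1\cup\Theta_2$.

This completes the proof of Proposition 1.

### 3.7 Arbitrary rank

**Proposition 2.** *Let $\rho=\operatorname{rank}X$. Then $\lambda(X)\le\max(8,\rho-16)$, except for $A^{11}$ and $A^{13}$, where $\lambda\le9$.*

We argue by induction on $\rho$, using (3.1.1) and parity.

♠ *$X$ contains $A$.* Removing one $A$ settles $\rho\ge25$, and also $A^{11}$ and $A^{13}$. It settles even $\rho\le24$ except for $A^{12}$ and $A^{14}$, which fill $(4,4,4)$ and $F_{14}$.

For odd $\rho\le23$, Proposition 1 leaves only $A$ times a listed even system. The case $AD_4^3$ is trivial. In the others, the following good codes give $\lambda\le7$.

- For $A^9$, take a word of weight 8. For $A^{17}$, take the $[16,5,8]$ Reed–Muller code.
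- For $A^{10}[2]$ and $A^9D_4$, use $(4,4,4)$. For $A^{11}D_4$, use $F_{14}$.
- For $A^{12}[k]$, use $F_{12+k}$ if $2\le k\le5$. If $k=6$, use $F_{14}$ with one multiplicity raised by 4.
- For $A^{14}[k]$ with $k\le5$, switch $k-1$ lines of $U_{15}$, using planes through a fixed point of the fifth line. That point receives $[k]$.

In each case (G1) holds, together with (a) or (c).

♠ *$X$ contains no $A$.* We have $\lambda(D_4^3[k])\le7$ for every $k$. For odd $k$ this is trivial, and for even $k$ we add two or three words $v$ to $[k]$. With Proposition 1, this settles $\rho\le22$.

For $\rho\ge23$, remove a single if there is one, and a smallest double otherwise.

- If $\rho=23$, what remains has $\lambda\le6$, unless $X=D_4^3[k]$.
- If $\rho=24$, what remains has $\lambda\le7$ after removing a single, and $\lambda\le6$ after removing a double.
- If $\rho=25$, we removed a single, so $\lambda(X)\le9$.
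- If $\rho\ge26$, then $\lambda(X)\le\max(8,\rho-19)+2\le\rho-16$.

This proves Proposition 2.

## Chapter 4. Classification of the Gauge Algebras

We now combine the local results and then apply them to particular tori.

### 4.1 Proof of the theorem

By (2.2.1) and Section 3.2, every diagram of the table satisfies $r+\delta_p\ge2d+18$ for $p=2$ or $p=3$. By Section 1.3, no system containing one of them occurs.

Conversely, suppose that $r\le\min(d+16,2d+11)$ and that $R$ does not occur. By (1.3.2) and parity, $r+\delta_p(R)\ge2d+18$ for some $p$. Hence
$$\delta_p\ge7,\qquad\delta_p>r-16.$$

If $p$ is odd, (2.0.1) gives $\delta_p=7$ and $r=2d+11\le21$. By Chapter 2, $R$ lies in one of the last two rows of the table.

If $p=2$, Proposition 2 gives $\delta_2\in\{7,8,9\}$. We use the following changes in $X$, each made by deleting one node and possibly enlarging $S$:
$$[k]\to\emptyset,\quad[2]\to A^2,\quad D_4\to A^3,\quad D_6\to AD_4,\quad D_{2m}\to[2].$$
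A nonempty $S$ also yields an extra $A$ by one deletion, through
$$A_{2j}\supset A_1+A_{2j-2},\qquad E_6\supset A_1+A_4,\qquad E_8\supset A_1+A_6.$$

♠ *$\delta_2=9$.* Then $X$ is $A^{11}$ or $A^{13}$. If $r=2d+9$, then $R$ is in the table. If $r=2d+11$, delete two blocks $A$ from $A^{13}$. For $A^{11}$, produce an extra $A$ from $S$ and delete it.

♠ *$\delta_2=8$.* Then $r=2d+10\le22$, and $X$ is listed in Proposition 1. In row I, one of the deletions above gives $A^{11}$ or $A^{13}$ with total rank $2d+9$. In row II, Section 3.2 gives $\delta_2=6$ unless the congruence of the table holds.

♠ *$\delta_2=7$.* Then $r=2d+11\le21$, and $X$ is listed. For $A^{7-2i}D_4^i$, $A^{17}$ and $D_4^2[2]$, Section 3.2 shows that $R$ is in the table. Every listed system with $9\le\ell\le15$, except $A^8[k]$ with $k\ge3$, reaches row I by one deletion. There remain
$$D_4^3[k]\ (k\ge2),\qquad A^6[2],\qquad A^8[k]\ (k\ge3),\qquad A^{16}[k]\ (k\ge2).$$
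Each of these reaches row II by one deletion.

If the single is odd, we can pass from $A_{2k-1}$ to either $A_{2k-2}$ or $A_2+A_{2k-4}$, and from $E_7$ to either $E_6$ or $A_6$. In each pair one determinant is $\pm1$ and the other is $\pm3$ modulo 8. So one choice gives a forbidden diagram.

If the single is null, $X$ has an admissible overlattice $M$ with $\ell(M)=5$:

- for $D_4^3[k]$ and $A^6[2]$, use one word;
- for $A^8[4]$ and $A^8[6]$, use $(4,4,4)$ and $(6,6,2)$;
- for $A^{16}[2]$, use (3.6.1) with the eight positions carrying no $A$ placed on an octad.

Suppose the subdiagram $R'$ in row II fails its congruence. Then $R'+A_2$ satisfies it, so $\delta_2(R'+A_2)=8$ and $\delta_2(R+A_2)\ge7$. Thus $M+S+A_2$ does not have odd type, and its $V_0$ is not hyperbolic.

Since $\det A_2=3$, the space $V_0$ of $M+S$ is hyperbolic. This gives $\delta_2(R)\le5$, a contradiction. So $R'$ is forbidden, and the theorem is proved. ∎

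Every forbidden diagram has rank at least $2d+9$. For $d\le7$, the system $11A_1+(d-1)A_2$ attains this rank and has $r\le d+16$. This gives the first two consequences stated in the introduction.

### 4.2 Examples

The systems $S$ are the sums of $A_{2j}$, $E_6$ and $E_8$. Their numbers are:

| rank | 0 | 2 | 4 | 6 | 8 | 10 | 12 | 14 |
|---|---|---|---|---|---|---|---|---|
| all | 1 | 1 | 2 | 4 | 7 | 10 | 17 | 25 |
| $\det\equiv\pm3 \pmod 8$ | 0 | 1 | 1 | 2 | 2 | 7 | 8 | 12 |

**Example 1: heterotic on $T^7$.** The missing systems are $11A_1+S$ and $13A_1+S$ of rank 23. There are $17+10=27$.

**Example 2: heterotic on $T^6$.** In rank 21 the same two families give $10+7=17$ missing systems. In rank 22 the missing systems come from rows I and II:

| $X$ | $A^8$ | $A^{16}$ | $D_4^3$ | $A^{10}$ | $A^9[2]$ | $A^8D_4$ | $A^{10}D_4$ | $A^{11}[k]$ | $A^{13}[k]$ | Total |
|---|---|---|---|---|---|---|---|---|---|---|
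| number | 12 | 2 | 3 | 17 | 25 | 10 | 7 | 35 | 20 | 131 |

Thus 148 systems are missing in all. For instance, $\mathfrak{su}(2)^8\oplus\mathfrak{su}(7)\oplus\mathfrak e_8$ occurs, while $\mathfrak{su}(2)^8\oplus\mathfrak e_6\oplus\mathfrak e_8$ does not. Granting the duality reviewed in [1], the same classification holds for type IIA on $\mathrm{K3}\times T^2$.

**Example 3: heterotic on $T^5$.** Here the prime 3 also obstructs. For instance, $\mathfrak{su}(3)^5\oplus\mathfrak{so}(22)$ does not occur, since $\det D_{11}=4\equiv1\pmod3$.

**Example 4: heterotic on $T^3$.** For $d=3$, the minimal diagrams of the table number 3, 3 and 21 in ranks 15, 16 and 17. They coincide with the entries of these ranks in Shimada's table of configurations absent from normal K3 surfaces [7], which provides an independent check.
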